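# A Short Proof of the Derpich–Østergaard Theorem on the Causal Rate-Distortion Function of Gaussian Stationary Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derpich and Østergaard showed that the stationary causal rate-distortion function (RDF) $\overline{R_c^{it}}(D)$ of a Gaussian source is realized by an additive white Gaussian noise (AWGN) channel with a unique set of causal filters, which solve a convex problem and can be found by alternating minimization. They also bounded this function in closed form and approached it with scalar quantizers. We give a short proof of these results. Each iteration of the minimization produces an anticausal filter, and the distance to the optimum is at most the gap in an arithmetic–geometric mean inequality. The next iteration gains a fixed fraction of that gap. This yields convergence, at a geometric rate, and the existence of the optimal filters. The converse is Shannon's lower bound for the source plus the output of the anticausal filter. It does not use stationarity of the reconstruction, so it also proves the conjectured equality $R_c^{it}(D)=\overline{R_c^{it}}(D)$ for every Gaussian stationary source with finite differential entropy rate.

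## I. Introduction

A source code is causal if its reconstruction of a sample does not depend on later samples [2]. The rate of such a code is at least the information-theoretic causal RDF $R_c^{it}(D)$, which goes back to Gorbunov and Pinsker [3]. For Gaussian sources and mean squared error (MSE), Zamir, Kochman and Erez [4] noted that causality costs at most $0.5$ bits/sample of mutual information, and asked whether causal filters can do better.

Derpich and Østergaard [1] answered this question by studying $\overline{R_c^{it}}(D)$, the variant in which source and reconstruction are jointly stationary. Their central result identifies this function with the solution of a convex filter design problem, computed by an iterative procedure [1, Lemmas 3–5 and Theorem 5]. Their proof reduces to Gaussian reconstructions, passes through a chain of entropy-rate identities, and establishes convexity by a second-derivative computation and a perturbation argument. Convergence is then asserted as a consequence of convexity. Separate arguments give the closed-form bounds, the bound on the operational rate, and the formula for first-order sources.

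Later work has mostly concerned Markov sources. Semidefinite programs [5] and recursive Shannon lower bounds [6] apply to Gauss–Markov models. The equality $R_c^{it}=\overline{R_c^{it}}$, conjectured in [1], was obtained for finite-order Markov sources in [7]. The closest work for general spectra is that of Johannesson et al. [8], [9], who optimize linear filters around a noisy channel. We know of no later proof of the converse or of the convergence theorem for general spectra.

In this paper we derive the central result (Theorem 1) from three elementary lemmas. The closed-form bounds (Theorem 2), the operational bounds (Theorem 3) and the first-order formula then follow in a few lines each. This covers Theorems 1 and 3–7 of [1], whose remaining Theorem 2 is a finite-horizon tool that we do not need. No result of [1] is used. Gaussian reduction, second derivatives, compactness and finite-horizon RDFs are all avoided.

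Several ingredients are borrowed.

- The architecture and the procedure are those of [1].
- The Cauchy–Schwarz step in Section III-A is in [8] and [10], and the formula for the optimal feedback filter is in [10].
- As we recall it, [9] already proves convexity of a functional like ours by writing it as a maximum of convex functions. Lemma 1 is a variant of that device, and we claim no novelty for convexity itself.
- Penalizing anticipation by a term orthogonal to the past is standard in stochastic control [11]. Anticausal multipliers also occur in Kim's work on feedback capacity [12].
- The dithered quantizer argument is that of [13] and [1].

What we believe to be new is the converse in Lemma 3 and the convergence argument in Section X.

Section II fixes the definitions and Section III states the main theorem. Sections IV and V give the upper bounds, Section VI an example, and Section VII conclusions. The deferred proofs are in Sections VIII–XI.

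### Notation

We write $\int$ for $\frac1{2\pi}\int_{-\pi}^{\pi}d\omega$, and set $\langle a,b\rangle=\operatorname{Re}\int ab^*$ and $\|a\|^2=\langle a,a\rangle$. Filters have real impulse responses, so magnitudes and power spectral densities (PSDs) are even. $\mathcal H^2$ is the space of causal filters with square-summable impulse response. Rates are in nats unless bits are specified.

## II. Preliminaries

The source $\{x_k\}_{k\in\mathbb Z}$ is zero-mean, Gaussian and stationary, with PSD $S$ and variance $\sigma^2$. As in [1], its differential entropy rate is finite, that is, $\int\ln S>-\infty$.

A reconstruction $\{y_k\}_{k\ge1}$ is *causal* if
$$x_{k+1}^\infty\leftrightarrow x_{-\infty}^k\leftrightarrow y_1^k\qquad\text{for all }k. \tag{1}$$
Its distortion and information rate are
$$d(x,y)=\limsup_n\frac1n\sum_{k=1}^nE(x_k-y_k)^2,\qquad \bar I(x;y)=\limsup_n\frac1nI(x_1^n;y_1^n).$$

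**Definition 1.** $R_c^{it}(D)$ is the infimum of $\bar I(x;y)$ over causal $y$ with $d(x,y)\le D$. Restricting to $y$ jointly stationary with $x$ defines $\overline{R_c^{it}}(D)$. The infimal expected code lengths per sample of causal and of zero-delay codes with distortion at most $D$ are $R_c^{op}(D)$ and $R_{zd}^{op}(D)$. As in [1], encoder and decoder may share a dither.

All these functions vanish for $D\ge\sigma^2$, so we take $0<D<\sigma^2$. Shannon's RDF satisfies $R(D)\le R_c^{it}(D)\le\overline{R_c^{it}}(D)$, and is given by
$$R(D)=\tfrac12\int\ln\frac Sm,\qquad m=\min\{\theta,S\},\qquad \int m=D. \tag{2}$$

We use the following textbook facts [14], [15].

* **(F1)** A nonzero $G\in\mathcal H^2$ has $\ln|G|\in L^1$. Its leading coefficient has modulus at most $\exp\int\ln|G|$, with equality exactly when $G$ is minimum-phase (outer). Every even $p\ge0$ with $p\in L^2$ and $\ln p\in L^1$ is the magnitude of a minimum-phase $G\in\mathcal H^2$, unique up to sign.
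* **(F2)** By a causal filter we mean a quotient of an $\mathcal H^2$ function by a minimum-phase one. If it is in $L^2$, it is in $\mathcal H^2$. A filter and its inverse are both causal exactly when it is minimum-phase.
* **(F3)** For a stationary Gaussian process $\zeta$ with PSD $S_\zeta$, the quantity $\frac1nh(\zeta_1^n)$ decreases to $\frac12\int\ln(2\pi eS_\zeta)$.

Let $H$ be minimum-phase with $|H|^2=S$. Then $x=H\xi$, where the innovations $\xi_k$ are i.i.d. $N(0,1)$, and $x_{-\infty}^k$ and $\xi_{-\infty}^k$ determine each other.

## III. Obtaining $\overline{R_c^{it}}(D)$

### A. An Equivalent Problem

Fix a target rate $r>0$ and put $K=e^{2r}$. The system of [1] is
$$v=Ax-Fn,\qquad w=v+n,\qquad y=WBw,\qquad AB=1. \tag{3}$$
Here $n$ is white Gaussian noise independent of $x$, the filters are causal, $F$ is strictly causal, and $\sigma_w^2/\sigma_n^2=K$. We normalize $\sigma_w^2=1$ and write
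$$g=WH,\qquad \phi=|1-F|/\sqrt K .$$
Then $\|AH\|^2=1-\|\phi\|^2$, and $\int\ln\phi\ge-r$ by (F1). By the Cauchy–Schwarz inequality, the MSE satisfies
$$\|g-H\|^2+\|WB\phi\|^2\ \ge\ J(\phi,g):=\|g-H\|^2+N(\phi,g),\qquad N(\phi,g):=\frac{\langle\phi,|g|\rangle^2}{1-\|\phi\|^2}. \tag{4}$$
For $g\neq0$, equality holds exactly when $|AH|^2$ is proportional to $\phi|g|$.

**Optimization Problem 1.** Minimize $J(\phi,g)$ over $g\in\mathcal H^2$ and
$$\phi\in\Phi_r=\Big\{\phi\ge0:\ \|\phi\|<1,\ \int\ln\phi\ge-r\Big\}.$$
Denote the infimum by $\mathcal D(r)$.

This is the problem of [1], whose variable $f$ equals $\sqrt K\phi$. The procedure of [1] starts from $W=1$ and reads as follows.

> **Iterative Procedure.** Set $g_0=H$. For $n\ge1$, let $\phi_n$ minimize $J(\cdot,g_{n-1})$ over $\Phi_r$, let $g_n$ minimize $J(\phi_n,\cdot)$ over $\mathcal H^2$, and put $\Delta_n=J(\phi_n,g_n)$.

### B. The Main Theorem

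**Theorem 1.**

(a) *Optimization Problem 1 is convex and has a unique solution $(\phi_\star,g_\star)$. The function $\mathcal D$ is a continuous decreasing bijection from $(0,\infty)$ onto $(0,\sigma^2)$.*

(b) *For every $r>0$,*
$$R_c^{it}(\mathcal D(r))=\overline{R_c^{it}}(\mathcal D(r))=r .$$
*Up to the sign of $A$, exactly one system (3) has MSE $\mathcal D(r)$, and its information rate is $r$.*

(c) *The Iterative Procedure is well defined, and there is $\kappa\in(0,1)$ such that*
$$\Delta_{n+1}-\mathcal D(r)\le(1-\kappa)\big(\Delta_n-\mathcal D(r)\big)\qquad\text{for all }n\ge1 .$$
*Moreover, $(\phi_n,g_n)\to(\phi_\star,g_\star)$ in $L^2$, and $\overline{R_c^{it}}(\Delta_n)\to r$.*

**Remark 1.** Two strictness claims in [1] need correcting. The functional $J$ is not strictly convex, since $J(\phi,0)=\sigma^2$ for all $\phi$. Also, $\Delta_n$ decreases strictly only until it reaches $\mathcal D(r)$, which for a white source happens at $n=1$. As for stability, the optimal $A$, $B$ and $1-F$ meet the Paley–Wiener criterion used in [1], and $AH$, $F$ and the decoder $WB$ lie in $\mathcal H^2$.

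### C. Three Lemmas

To each pair $(\phi,g)$ with $\phi\ge0$ and $\|\phi\|<1$ we attach the number and the function
$$t=\frac{\langle\phi,|g|\rangle}{1-\|\phi\|^2},\qquad \lambda=|g|+t\phi .$$
Directly from these definitions,
$$\langle\phi,\lambda\rangle=t,\qquad N(\phi,g)=t\langle\phi,|g|\rangle=t^2(1-\|\phi\|^2),\qquad \|\lambda\|^2-t^2=\langle\lambda,|g|\rangle=\|g\|^2+N(\phi,g). \tag{5}$$

**Lemma 1.** *For $0\le\mu\in L^2$, let*
$$L_\mu(\phi,g)=\sigma^2-2\langle g,H\rangle+2\langle\mu,|g|\rangle-\|\mu\|^2+\langle\phi,\mu\rangle^2 .$$
*Then $J(\phi,g)=L_\lambda(\phi,g)=\max_{\mu\ge0}L_\mu(\phi,g)$. In particular, $J$ is convex.*

*Proof.* By (5), $L_\lambda=J$ and $L_\lambda-L_\mu=\|\mu-\lambda\|^2-\langle\phi,\mu-\lambda\rangle^2\ge0$. Each $L_\mu$ is convex in $(\phi,g)$. ∎

The next lemma describes the two steps of the procedure.

**Lemma 2.**

(i) *For $0\ne g\in\mathcal H^2$, the function $J(\cdot,g)$ has a unique minimizer $\phi\in\Phi_r$. It depends continuously on $g$ in $L^2$ and satisfies*
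$$\int\ln\phi=-r,\qquad \phi\lambda=t,\qquad |g|=(1-\phi^2)\lambda . \tag{6}$$

(ii) *This minimizer satisfies $N(\phi,g)\le\int U$ for every PSD $U$ with $\frac12\int\ln(1+|g|^2/U)\le r$.*

(iii) *For $\phi\in\Phi_r$, the function $J(\phi,\cdot)$ has a unique minimizer $g\in\mathcal H^2$. It is nonzero, $J(\phi,g)<\sigma^2$, and $J(\phi,g')\ge J(\phi,g)+\|g'-g\|^2$ for all $g'\in\mathcal H^2$. The filter*
$$\Psi=\lambda\,g/|g|-H$$
*is strictly anticausal, and for all $\phi'\in\Phi_r$ and $g'\in\mathcal H^2$,*
$$J(\phi,g)=t^2-\|\Psi\|^2,\qquad J(\phi',g')\ge\langle\phi',\lambda\rangle^2-\|\Psi\|^2 . \tag{7}$$

The last lemma is the converse. The reconstruction in it need not be Gaussian or stationary.

**Lemma 3.** *Let $\Psi\in L^2$ be strictly anticausal, with $\ln|H+\Psi|\in L^1$. Then every causal reconstruction satisfies*
$$d(x,y)+\|\Psi\|^2\ \ge\ \exp\Big(\int\ln|H+\Psi|^2-2\bar I(x;y)\Big).$$

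## IV. Closed-Form Upper Bounds

Let $R^\perp(d)$ be the infimum of $\frac12\int\ln(1+S/U)$ over PSDs $U$ with $\int U=d$. This is the RDF for source-uncorrelated distortion of [16].

Put $\beta=1-D/\sigma^2$. Take any $\varepsilon\in[0,D]$ for which $\varsigma=\int1/\max\{\varepsilon,S\}$ is finite. The three bounds of [1] are
$$B_1=R^\perp(D/\beta)-R(D),\qquad B_2=\tfrac12\int\ln\Big(1+\frac{\beta S}D\Big)-R(D),$$
$$B_3=\tfrac12\ln\min\Big\{\Big(1+\frac\varepsilon D\Big)(\beta+\varsigma D),\ 2,\ \frac{\sigma^2}D\Big\}.$$

**Theorem 2.** *For $0<D<\sigma^2$,*
$$R_c^{it}(D)-R(D)=\overline{R_c^{it}}(D)-R(D)\le B_1\le B_2\le B_3\le0.5\text{ bits/sample}.$$
*Moreover, $B_2<B_3$ unless the source is white and $\varepsilon=0$.*

In the excepted case $B_2=B_3=0$, so the strict inequality printed in [1] needs this proviso.

## V. Upper Bounds to the Operational Rates

Let $c_0=\frac12\log_2(2\pi e/12)\approx0.254$. Some displays of [1] omit the divisor $12$, and we prove the intended, stronger bounds.

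**Theorem 3.** *Replace the AWGN channel in the optimal system by a subtractively dithered uniform quantizer with memoryless entropy coding. This gives codes with distortion $D$ showing that, in bits/sample,*
$$R_c^{op}(D)\le R_c^{it}(D)+c_0,\qquad R_{zd}^{op}(D)\le R_c^{it}(D)+c_0+1<R(D)+c_0+1.5 .$$

*Proof.* Choose $r$ with $\mathcal D(r)=D$. Let $Q$ be the uniform quantizer with step $s=\sqrt{12/K}$, and let $\nu_k$ be i.i.d. dither, uniform over one step. Put $q_k=Q(v_k+\nu_k)$ and $w_k=q_k-\nu_k$. The errors $n_k=w_k-v_k$ are i.i.d., uniform with variance $1/K$, and independent of $x$. Also, the conditional entropy of $q_k$ given $\nu_k$ is $h(w_k)-\ln s$ [13].

Start the loop at time $1$ with zero state, and feed it $E[(Ax)_k\mid x_1^k]$ in place of $(Ax)_k$. Then $Ew_k^2\le\|AH\|^2+\|\phi_\star\|^2=1$, so that conditional entropy is at most $r+\frac12\ln(2\pi e/12)$.

A Shannon code for the product of the conditional distributions adds at most one bit per block. Blocks of length one give zero delay. Blocks of lengths $1,2,3,\dots$ give vanishing overhead.

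As $k\to\infty$, $w_k$ approaches in mean square the channel output of the stationary system, which is white (Section X-B). Let the decoder use the first $m_k$ taps of $WB\in\mathcal H^2$, with $m_k\to\infty$ slowly enough. Then $y_k$ also approaches its stationary version, whose MSE is $D$ because it depends only on second moments. The last inequality follows from $B_2<0.5$ bits. ∎

## VI. Example

Let $H=b/(1-az^{-1})$ with $|a|<1$ and $b>0$. Here the optimal anticausal filter has a single tap. Put $p=a/K$, $c=b/(1-ap)$ and $\Psi=-cpz$, so that
$$Z:=H+\Psi=c\,\frac{1-pz}{1-az^{-1}} .$$
Take $t=ce^{-r}$, $\phi=t/|Z|$ and $g=(1-\phi^2)Z$. Then $\int\ln\phi=-r$, and
$$1-\phi^2=\frac{(1-1/K)(1-ap)}{|1-pz|^2}>0,\qquad g=\frac{b\,(1-1/K)}{(1-az^{-1})(1-pz^{-1})}\in\mathcal H^2 .$$
Since $\phi|g|=t(1-\phi^2)$, this $t$ is the number attached to $(\phi,g)$, and $\lambda g/|g|=Z$. The computation giving (7) needs only that $\Psi$ is strictly anticausal, so
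$$J(\phi,g)=t^2-c^2p^2=\frac{b^2}{K-a^2}.$$
Lemma 3 with this $\Psi$ shows that no smaller distortion is possible at rate $r$. Hence
$$R_c^{it}(D)=\tfrac12\ln\Big(a^2+\frac{b^2}{D}\Big),$$
which is Theorem 3 of [1].

## VII. Conclusions

The optimality condition for the filter $W$ says that $\lambda g/|g|$ differs from the source filter $H$ by a strictly anticausal term. That term bounds the error of each iteration and, at the optimum, supplies the converse. The results of [1] follow, together with a geometric convergence rate and the equality $R_c^{it}=\overline{R_c^{it}}$.

## VIII. Proof of Lemma 2

(i) The integral $\int\operatorname{arsinh}(|g|/2\tau)$ is jointly continuous in $(g,\tau)$. As $\tau$ runs over $(0,\infty)$, it decreases strictly from $\infty$ to $0$. So it equals $r$ for exactly one $\tau$, which depends continuously on $g$. Set
$$\phi=\exp\big(-\operatorname{arsinh}(|g|/2\tau)\big).$$
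Then $\phi$ depends continuously on $g$, $0<\phi<1$ a.e., $\int\ln\phi=-r$, and $\phi|g|=\tau(1-\phi^2)$. Integrating the last identity gives $t=\tau$, and (6) follows.

For any $\phi'\in\Phi_r$, Lemma 1 and Jensen's inequality give
$$J(\phi',g)-J(\phi,g)\ge\langle\phi',\lambda\rangle^2-t^2=t^2\Big[\Big(\int\phi'/\phi\Big)^2-1\Big]\ge0,$$
because $\int\ln(\phi'/\phi)\ge0$. Equality forces $\phi'=\phi$.

(ii) The function $\phi'=\sqrt{U/(U+|g|^2)}$ lies in $\Phi_r$ and satisfies $\phi'|g|=\sqrt U\sqrt{1-\phi'^2}$. The Cauchy–Schwarz inequality gives $N(\phi',g)\le\int U$.

(iii) The function $J(\phi,\cdot)$ is $\|\cdot\|^2$ plus a continuous convex function. This gives a unique minimizer $g$ and the quadratic growth. For small $\epsilon>0$,
$$J(\phi,\epsilon H)=(1-\epsilon)^2\sigma^2+O(\epsilon^2)<\sigma^2=J(\phi,0).$$
Hence $g\neq0$, and so $g\ne0$ a.e. by (F1).

By dominated convergence, the derivative of $J(\phi,\cdot)$ at $g$ in a direction $g'\in\mathcal H^2$ is
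$$2\langle g-H+t\phi\,g/|g|,\ g'\rangle=2\langle\Psi,g'\rangle .$$
It vanishes for all $g'$, so $\Psi$ is strictly anticausal. Consequently $\|\lambda\|^2=\sigma^2+\|\Psi\|^2$, and
$$\langle g',H\rangle=\langle g',\lambda g/|g|\rangle\le\langle|g'|,\lambda\rangle,$$
with equality for $g'=g$. Substituting into $L_\lambda(\phi',g')$ and applying Lemma 1 gives (7). ∎

## IX. Proof of Lemma 3

Let $\zeta=(H+\Psi)\xi$. The difference $\zeta_k-x_k$ is linear in $\xi_{k+1}^\infty$, so it is a function of the source that is independent of $x_{-\infty}^k$. By (1), it is independent of $(x_k,y_k)$. Hence
$$E(\zeta_k-y_k)^2=E(x_k-y_k)^2+\|\Psi\|^2 . \tag{8}$$

Fix $n$. Given $(x,y)$, draw $\zeta'\in\mathbb R^n$ from the conditional law of $\zeta_1^n$ given $x_1^n$. Then $\zeta'$ has the law of $\zeta_1^n$, and $\zeta'\leftrightarrow x_1^n\leftrightarrow y_1^n$. Moreover,
$$E(\zeta'_k-\zeta_k)^2=2\operatorname{Var}(\zeta_k\mid x_1^n).$$
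This is bounded. By stationarity and martingale convergence, it tends to zero as $k$ and $n-k$ both grow. So its average over $1\le k\le n$ tends to zero.

By (8) and the triangle inequality, $d_n=\frac1n\sum_{k=1}^nE(\zeta'_k-y_k)^2$ therefore satisfies
$$\limsup_n d_n\le d(x,y)+\|\Psi\|^2 .$$
Data processing, Shannon's lower bound and (F3) give
$$\frac1nI(x_1^n;y_1^n)\ \ge\ \frac1nh(\zeta')-\frac12\ln(2\pi ed_n)\ \ge\ \frac12\int\ln|H+\Psi|^2-\frac12\ln d_n .$$
Letting $n\to\infty$ proves the lemma. ∎

## X. Proof of Theorem 1

The set $\Phi_r$ is convex, so the problem is convex by Lemma 1. The procedure is well defined by Lemma 2.

### A. Convergence, Existence and Uniqueness

Fix $n\ge1$. Write $(\phi,g)=(\phi_n,g_n)$, with its $t>0$ and $\lambda$, and put
$$\rho=\exp\int\ln\frac{\phi\lambda}t .$$
The function $\phi\lambda/t$ has mean $1$ and is at least $\phi^2$, so $0<\rho\le1$.

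*Distance to the optimum.* For $\phi'\in\Phi_r$, Jensen's inequality and $\int\ln\phi'\ge-r=\int\ln\phi$ give $\langle\phi',\lambda\rangle\ge\rho t$. By (7),
$$\Delta_n-\mathcal D(r)\le t^2(1-\rho^2)\le2t^2(1-\rho). \tag{9}$$

*Gain of the next step.* Take $U=\rho t\phi|g|$. Then $1+|g|^2/U\le\lambda/(\rho t\phi)$, and
$$\int\ln\frac{\lambda}{\rho t\phi}=\int\ln\frac{\phi\lambda}{\rho t}-2\int\ln\phi=2r .$$
Lemma 2(ii) gives $N(\phi_{n+1},g)\le\int U=\rho N(\phi,g)$. With (5) and (9), this yields
$$\Delta_n-\Delta_{n+1}\ \ge\ (1-\rho)\,t^2(1-\|\phi_n\|^2)\ \ge\ \tfrac12(1-\|\phi_n\|^2)\big(\Delta_n-\mathcal D(r)\big). \tag{10}$$

*The factor in (10) stays away from zero.* Let $n\ge2$ and $\eta=1-\phi_n^2\in(0,1)$. Applying (5) and (6) to the pair $(\phi_n,g_{n-1})$ and completing the square,
$$\Delta_1\ge J(\phi_n,g_{n-1})=\sigma^2-2\langle g_{n-1},H\rangle+\int\frac{|g_{n-1}|^2}{\eta}\ \ge\ \sigma^2-\int\eta S .$$
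Let $\delta=\sigma^2-\Delta_1>0$, and choose $M$ with $\int S\,\mathbf 1_{\{S>M\}}\le\delta/2$. Then $\delta\le M\int\eta+\delta/2$, so $1-\|\phi_n\|^2\ge\delta/(2M)$. Since also $\|\phi_1\|<1$, (10) gives the contraction in (c).

*Existence.* By Lemma 2(iii),
$$\|g_{n+1}-g_n\|^2\le J(\phi_{n+1},g_n)-\Delta_{n+1}\le\Delta_n-\mathcal D(r),$$
which decays geometrically. So $g_n$ converges to some $g_\star\in\mathcal H^2$, and $g_\star\ne0$ because $\|g_\star-H\|^2\le\Delta_1<\sigma^2$. By Lemma 2(i), $\phi_n$ converges to the minimizer $\phi_\star$ of $J(\cdot,g_\star)$. By continuity, $J(\phi_\star,g_\star)=\mathcal D(r)$.

*Uniqueness.* Every solution has $g\ne0$, and hence $\int\ln\phi=-r$ by (6). The midpoint of two solutions is a solution, so strict concavity of the logarithm forces their $\phi$'s to agree. Their $g$'s then agree by Lemma 2(iii).

### B. Realization

Write $(\phi,g)=(\phi_\star,g_\star)$. By (6), $1-\phi^2=\phi|g|/t$, whose logarithm is integrable. Using (F1), let $1-F$ and $P$ be minimum-phase with positive leading coefficients and
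$$|1-F|^2=K\phi^2,\qquad |P|^2=1-\phi^2 .$$
The leading coefficient of $1-F$ is $\sqrt K\exp\int\ln\phi=1$, so $F$ is strictly causal. Put
$$A=P/H,\qquad B=1/A,\qquad W=g/H,\qquad \sigma_n^2=1/K .$$

Then $w=P\xi+(1-F)n$ is white with unit variance. Since $|WB|^2=|g|\lambda$ is integrable, $WB\in\mathcal H^2$ by (F2). Since $|AH|^2=\phi|g|/t$, equality holds in (4), and the MSE is $\mathcal D(r)$.

The output $y=g\xi+u$ is causal and jointly stationary with $x$. It has PSD $|g|\lambda$, and the noise $u$ is independent of $x$ with PSD $\phi^2|g|\lambda$. By (F3),
$$\bar I(x;y)\le\lim_k\frac1k\big[h(y_1^k)-h(u_1^k)\big]=-\int\ln\phi=r .$$
Thus $\overline{R_c^{it}}(\mathcal D(r))\le r$.

Any system (3) with MSE $\mathcal D(r)$ attains equality in (4) at the unique solution. This fixes $W$, $|1-F|$ and $|A|$. The filter $1-F$ is then minimum-phase by (F1), and $A$ is minimum-phase by (F2). So the filters are unique up to the sign of $A$.

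### C. Converse

Take the filter $\Psi$ that Lemma 2(iii) attaches to $(\phi_\star,g_\star)$. By (6) and (7),
$$|H+\Psi|=t/\phi_\star,\qquad \mathcal D(r)+\|\Psi\|^2=t^2 .$$
For any causal $y$ with $d(x,y)\le\mathcal D(r)$, Lemma 3 now reads $t^2\ge t^2e^{2r-2\bar I(x;y)}$. Hence $R_c^{it}(\mathcal D(r))\ge r$, which proves (b).

Finally, $\mathcal D$ is nonincreasing, and it is injective by (b). It is convex, hence continuous, because $J$ and the constraints are jointly convex in $(\phi,g,r)$. As $r\to\infty$,
$$\mathcal D(r)\le J(e^{-r},H)\le\frac{\sigma^2}{K-1}\to0 .$$
As $r\to0$, the bound $R(\mathcal D(r))\le r$ forces $\mathcal D(r)\to\sigma^2$. So $\overline{R_c^{it}}$ is the continuous inverse of $\mathcal D$, and $\overline{R_c^{it}}(\Delta_n)\to r$. This completes (a) and (c). ∎

## XI. Proof of Theorem 2

Let $U$ be a PSD with $\int U=D/\beta$ for which $r=\frac12\int\ln(1+S/U)$ is finite. Lemma 2(ii), applied to $g=\beta H$ and the PSD $\beta^2U$, gives
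$$\mathcal D(r)\le(1-\beta)^2\sigma^2+\beta D=D .$$
Hence $\overline{R_c^{it}}(D)\le R^\perp(D/\beta)$ by Theorem 1. Taking $U$ constant gives $B_1\le B_2$.

By (2) and Jensen's inequality,
$$B_2=\tfrac12\int\ln\Big(\frac mS+\frac{\beta m}D\Big)\le\tfrac12\ln(\beta+\gamma),\qquad \gamma:=\int\frac mS\le1 . \tag{11}$$
Since $\beta+1=2-D/\sigma^2<\min\{2,\sigma^2/D\}$, the second and third terms of $B_3$ strictly exceed $B_2$.

For the first term, put $S_\varepsilon=\max\{\varepsilon,S\}$ and $m_\varepsilon=\min\{\theta,S_\varepsilon\}$. As $\varepsilon\le D\le\theta$, we have $m/S=m_\varepsilon/S_\varepsilon$ and $m_\varepsilon\le m+\varepsilon$. The functions $m_\varepsilon$ and $1/S_\varepsilon$ are oppositely ordered, so Chebyshev's integral inequality gives
$$\gamma\le\int m_\varepsilon\int\frac1{S_\varepsilon}\le(D+\varepsilon)\varsigma .$$
Therefore $\beta+\gamma\le(1+\varepsilon/D)(\beta+\varsigma D)$, strictly if $\varepsilon>0$. If $\varepsilon=0$, equality in Chebyshev's inequality forces $m$ to be constant. Equality in (11) then forces $S$ to be constant. ∎
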